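\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}[1]{\lceil #1\rceil}
\DeclareMathOperator{\fpt}{fpt}
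\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Vanishing at the $F$-pure threshold]{On the order of vanishing of the $F$-signature at the $F$-pure threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $F$-signature function of a reduced hypersurface in a strongly $F$-regular local ring is differentiable at every point outside $\ZZ[1/p]$, and we determine exactly when its left derivative at the $F$-pure threshold is zero. We then show that, for any ideal, the order of vanishing at the threshold is an integer, namely the height of an explicit radical ideal, provided that the anticanonical algebra is finitely generated. For a hypersurface in a regular ring whose threshold has denominator prime to $p$, we also compute the leading term, which in general oscillates. These results strengthen a theorem of Canton--Hern\'andez--Schwede--Witt and address their questions. An appendix shows that the converse of their theorem fails in every characteristic.
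\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be an $F$-finite strongly $F$-regular local ring of characteristic $p>0$, and let $\fa$ be a nonzero proper ideal. The \emph{$F$-signature function} $t\mapsto s(R,\fa^t)$ of M.~Blickle, K.~Schwede and K.~Tucker \cite{BST12} measures the proportion of Frobenius splittings that survive the twist by $\fa^t$. It is continuous, and it is positive exactly when $t$ is less than the \emph{$F$-pure threshold} $c=\fpt(\fa)$ of S.~Takagi and K.-i.~Watanabe \cite{TW04}. This paper describes how it reaches zero.

When $\fa=(f)$, the function is convex, and so has at most countably many corners \cite{BST13}. The threshold can be one of them. For $f=xy(x+y)$ and odd $p\equiv 2\bmod 3$, the left derivative there is $-3/p$ \cite{Can12}. In the other direction, E.~Canton, D.~Hern\'andez, K.~Schwede and E.~Witt \cite[Theorem B]{CHSW} proved that the left derivative at $c$ is zero if $R$ is regular, $f$ is square-free, $c<1$, and either
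\begin{enumerate}
\item[(i)] $p$ does not divide the denominator of $c$ (a case first treated in \cite{Can12}), or
\item[(ii)] $c$ equals the log canonical threshold, and some divisor computes the latter.
\end{enumerate}
They asked what this vanishing says about the singularity, whether higher derivatives exist, and whether $R$ needs to be regular.

The answers involve an ideal $P(R,\fa)$, which we call the \emph{threshold ideal} (Definition~\ref{def.P}). Informally, it consists of those $g$ such that adding any positive multiple of $\operatorname{div}(g)$ to the pair lowers the threshold. Under condition (i) it is the splitting prime of \cite{AE05,BST12}. However, it remains a proper radical ideal when $(R,\fa^c)$ is not sharply $F$-pure.

\begin{theoremA}[Theorems \ref{thm.measure}, \ref{thm.derivative}, \ref{thm.corners}]
Let $R$ be an $F$-finite strongly $F$-regular local ring, and let $0\neq f\in\m$.
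\begin{enumerate}
\item The left derivative of $s(R,f^t)$ at $\fpt(f)$ is zero if and only if $\hgt P(R,f)\geq2$.
\item If $R/(f)$ is reduced, then $s(R,f^t)$ is differentiable at every $t\notin\ZZ[1/p]$. Its second derivative, as a measure, is the sum of a bounded density and of point masses on $\ZZ[1/p]$. The mass at $a/p^e$, with $p\nmid a$, is $O(p^{-e})$.
\item Suppose that $R$ is regular and $f$ is square-free. Let $\tau\subseteq R$ be the preimage of the test ideal of $R/(f)$. Then $s(R,f^t)$ has a corner at $a/p^e>0$ if and only if
\[ \tau\cdot(\m^{[p^e]}:f^a)\not\subseteq(\m^{[p^e]}:f^{a-1})+(f). \]
In particular, the left derivative at $\fpt(f)$ is nonzero if and only if $\fpt(f)$ has the form $a/p^e$ and $f^{a-1}\tau\not\subseteq\m^{[p^e]}$.
\end{enumerate}
\end{theoremA}

Thus (i) may be weakened to ``the denominator of $c$ is not a power of $p$,'' the ring may be singular, and the conclusion is not special to the threshold. The case $t=1$ of (3) is in \cite{BST13}. The closest result to (2) that we know is a recent theorem of C.~Meng \cite[Theorem 4.4]{Men26}: the related $h$-function of \cite{MM25} has a locally Lipschitz derivative for ideals of codimension at least two. For principal ideals corners do occur, and our proof also constrains those of the $h$-function (Remark~\ref{rem.h}). The second derivative of that function is treated as a measure in \cite{Men25}.

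Our second result gives the exact order of vanishing, for arbitrary ideals and arbitrary thresholds.

\begin{theoremB}[Theorem \ref{thm.order}]
Let $R$ be an $F$-finite strongly $F$-regular local ring whose anticanonical algebra is finitely generated (for instance, $R$ may be regular, or $\QQ$-Gorenstein of any index). Let $\fa$ be a nonzero proper ideal, and set $c=\fpt(\fa)$ and $h=\hgt P(R,\fa)$. Then there are constants $C_1,C_2>0$ with
\[ C_1(c-t)^h\leq s(R,\fa^t)\leq C_2(c-t)^h\qquad\text{for all }0\leq t\leq c. \]
\end{theoremB}

For a hypersurface in a regular ring satisfying (i), this follows from the positivity of the $F$-splitting ratio \cite{BST12}, by a computation in \cite{Can12,CHSW}. That argument needs $(R,f^c)$ to be sharply $F$-pure. In that setting we can go further and find the leading term.

\begin{theoremC}[Theorem \ref{thm.leading}]
Suppose that $R$ is regular and that $p$ does not divide the denominator of $c=\fpt(f)$. Let $P$ be the splitting prime of $(R,f^c)$, and let $h=\hgt P$. As $t\to c^-$, the ratio $s(R,f^t)/s(R_P,f^t)$ tends to the $F$-splitting ratio of $(R,f^c)$, while $s(R_P,f^t)/(c-t)^h$ is periodic in $\log(c-t)$. If $1/c$ is not an integer, then $s(R,f^t)/(c-t)^h$ has no limit.
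\end{theoremC}

For example, the $F$-signature function of $y^2-x^3$ has no second left derivative at $5/6$ when $p\equiv1\bmod 6$. Finally, the appendix gives a square-free $f$ in each characteristic for which the left derivative is zero, although (i) and (ii) both fail and the test ideal at the threshold is not radical.

\section{The threshold ideal}

\begin{setup}\label{setup}
Throughout, $(R,\m,k)$ is an $F$-finite strongly $F$-regular local ring of dimension $d\geq 1$, and hence an excellent normal domain. We fix a nonzero proper ideal $\fa$ generated by $l$ elements, and write $c=\fpt(\fa)$ and $s(t)=s(R,\fa^t)$. The letters $q$ and $Q$, possibly decorated, denote powers of $p$, and $\ell$ denotes length.
\end{setup}

An additive map $\phi$ is \emph{$q^{-1}$-linear} if $\phi(y^qx)=y\phi(x)$. We write $F^q_*$ for restriction of scalars along $y\mapsto y^q$. Let
\[ I_q=\{x\in R:\phi(x)\in\m\text{ for all $q^{-1}$-linear }\phi\colon R\to R\}. \]
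This ideal contains $\m^{[q]}$, and equals it when $R$ is regular. Composing maps, and using a Frobenius splitting of $R$, gives
\begin{equation}\label{eq.I}
x\in I_q\iff x^Q\in I_{qQ},\qquad\text{and}\qquad \phi(I_{qQ})\subseteq I_q\ \text{ for all $Q^{-1}$-linear }\phi.
\end{equation}
By \cite[Section 2]{BST13},
\[ s(t)=\lim_{q\to\infty}q^{-d}\,\ell\big(R/(I_q:\fa^{\up{tq}})\big). \]
The function $s$ is continuous and nonincreasing, it is convex if $\fa$ is principal \cite[Section 3]{BST13}, and $s(t)>0$ if and only if $t<c$ \cite[Theorem 3.18]{BST12}. We also use the following consequence of the pigeonhole principle:
\begin{equation}\label{eq.pigeon}
\fa^{A}(\fa^N)^{[q]}=\fa^{A+qN}\quad\text{if }A\geq l(q-1).\qquad\text{In particular, }\fa^{(N+l)q}\subseteq(\fa^N)^{[q]}.
\end{equation}

\begin{lemma}\label{lem.compare}
If $J=(I_q:\fa^N)$, then
\[ s\Big(\frac Nq\Big)\geq s(0)\,\frac{\ell(R/J)}{q^d}\qquad\text{and}\qquad s\Big(\frac{N+l}q\Big)\leq e_{\rm HK}(R)\,\frac{\ell(R/J)}{q^d}. \]
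In particular, $\fa^N\subseteq I_q$ if $N\geq cq$, and $\fa^N\not\subseteq I_q$ if $N+l<cq$.
\end{lemma}

\begin{proof}
By \eqref{eq.I}, every $Q^{-1}$-linear map sends $(I_{qQ}:\fa^{NQ})$ into $J$. The module $F^Q_*R$ has a free summand of rank $[k:k^Q]\,\ell(R/I_Q)$. Projecting onto it shows that $\ell(R/(I_{qQ}:\fa^{NQ}))\geq\ell(R/I_Q)\,\ell(R/J)$. Next, \eqref{eq.I} and \eqref{eq.pigeon} give $J^{[Q]}\subseteq(I_{qQ}:\fa^{(N+l)Q})$, and a composition series of $R/J$ gives $\ell(R/J^{[Q]})\leq\ell(R/\m^{[Q]})\,\ell(R/J)$. Divide by $(qQ)^d$ and let $Q\to\infty$.
\end{proof}

\begin{definition}[The threshold ideal]\label{def.P}
Let $P(R,\fa)$ be the set of $g\in R$ such that for every $\delta>0$, there is $t\in[0,c)$ with
\[ g^{\up{\delta q}}\,\fa^{\up{tq}}\subseteq I_q\quad\text{for all }q\gg0. \]
\end{definition}

This is an ideal, because $(g+g')^{\up{\delta q}}\in(g^{\up{\delta q/3}},g'^{\up{\delta q/3}})$ for $q\gg0$. It is radical because $\delta$ is arbitrary. By Lemma~\ref{lem.compare}, it is proper and contains $\fa$.

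\begin{remark}[Log canonical centers]\label{rem.lc}
Suppose that $R$ is $\QQ$-Gorenstein, and that a divisorial valuation $v$ over $\Spec R$ has log discrepancy $A(v)=c\,v(\fa)$. If $g\notin P(R,\fa)$, then for some $\delta>0$ and every $t<c$ there are $q>1$ and $u\in\fa^{\up{tq}}$ with $g^{\up{\delta q}}u\notin I_q$. Since $F$-pure pairs are log canonical \cite[Theorem 3.3]{HW02}, we get $A(v)\geq\delta v(g)+t\,v(\fa)$, and so $v(g)=0$. Thus $P(R,\fa)$ contains the center of $v$. In this way Theorem A(1) recovers case (ii) of \cite[Theorem B]{CHSW}, and Theorem B above shows that the order of vanishing is at least the codimension of the center.
\end{remark}

\section{The corners of the $F$-signature function}

\begin{setup}\label{setup.f}
In this section $\fa=(f)$. Let $\fq_1,\dots,\fq_\nu$ be the minimal primes of $f$, and let $m_i$ be the order of $f$ in $R_{\fq_i}$. Set
\[ \Sigma_q=\bigcup_{i}\frac1{m_iq}\ZZ\qquad\text{and}\qquad\Sigma=\bigcup_q\Sigma_q. \]
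If $R/(f)$ is reduced, then $\Sigma=\ZZ[1/p]$.
\end{setup}

\subsection{Some estimates}
Call an ideal \emph{$Q$-stable} if it is preserved by every $R^Q$-linear endomorphism of $R$. The ideals $I_{qQ}$ and $J^{[Q]}$ are $Q$-stable. In a regular ring, every $Q$-stable ideal is a Frobenius power (see, e.g., \cite{ABL05}). The next proof uses a version of this fact that holds up to a fixed multiplier.

\begin{lemma}\label{lem.key}
For each $i$ there is $g_i\in R\setminus\fq_i$ such that the following hold for every $Q$ and every $Q$-stable ideal $I$.
\begin{enumerate}
\item[(a)] If $a,N,N'\geq0$ are integers with $aQ\leq m_iN\leq m_iN'\leq(a+1)Q-m_i$, then
\[ g_i^Q\,(I:f^{N'})\subseteq(I:f^N)+(f). \]
\item[(b)] If $g_i^Qf^N\notin I$, then $\ell(R/(I:f^N))\geq Q^{d-1}$. When $m_i=1$ and $N<Q$, it suffices to assume that $g_i^Q\notin I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $i$. Choose $x=x_1,x_2,\dots,x_n\in R$ such that $x$ is a uniformizer of $R_\fq$ and $x_2,\dots,x_n$ map to a $p$-basis of its residue field. These elements form a $p$-basis of $R_\fq$, and $p^n=p^d[k:k^p]$ by \cite{Kun76}. Thus
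\[ A_Q:=R^Q[x_1,\dots,x_n]=\bigoplus_{0\leq\beta_j<Q}R^Q\,\mathbf x^\beta, \]
and there is $u\in R\setminus\fq$ with $uR\subseteq A_p$. If $yR\subseteq A_Q$, then $uy^pR\subseteq y^pA_p\subseteq A_{pQ}$. By induction $u^{(Q-1)/(p-1)}R\subseteq A_Q$, and so $u^QR\subseteq A_Q$ for all $Q$. Write $wf=vx^m$ with $v,w\in R\setminus\fq$, and put $g=uv^2w$.

We may assume that $N<Q$, and that $N'<Q$ in (a). Indeed, let $b=\lfloor N/Q\rfloor$. The inequalities in (a) force $mb\leq a<m(b+1)$, and hence $N'<(b+1)Q$. Now replace $I$ by the $Q$-stable ideal $(I:f^{bQ})$, subtract $bQ$ from $N$ and $N'$, and subtract $mb$ from $a$.

Suppose that $yf^L\in I$ with $0\leq L<Q$, and write $(uv)^Qy=\sum z_\beta\mathbf x^\beta$ with $z_\beta\in R^Q$. We assert that
\begin{equation}\label{eq.coeff}
z_\beta\,x^{Q\lfloor(\beta_1+mL)/Q\rfloor}\in I\quad\text{for all }\beta.
\end{equation}
To see this, note that $y'=v^Qx^{mL}y$ lies in $I$. The coordinates of $u^Qy'$ in the basis $\{\mathbf x^\beta\}$ are $R^Q$-linear functions of $y'$, so they lie in $I$. Up to a permutation, they are the elements in \eqref{eq.coeff}.

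For (a), take $y\in(I:f^{N'})$ and $L=N'$. If $\beta_1<m$, then \eqref{eq.coeff} says that $z_\beta x^{aQ}\in I$. Hence $(uv)^Qy=z'+x^mz''$ with $z',z''\in R$ and $x^{mN}z'\in I$. Then $w^Qz'\in(I:f^N)$ and $vx^m\in(f)$, so $g^Qy\in(I:f^N)+(f)$.

For (b), let $B$ be the set of the $Q^{n-1}$ indices $\beta$ with $\beta_1=0$. Consider the $R$-linear map
\[ R^{B}\to F^Q_*\big(R/(I:f^N)\big),\qquad(r_\beta)\mapsto\textstyle\sum r_\beta^Q\mathbf x^\beta. \]
If $(r_\beta)$ is in its kernel, then \eqref{eq.coeff} gives $(uvr_\beta)^Qx^{Q\lfloor mN/Q\rfloor}\in I$. This implies that $r_\beta^Qg^Qf^N\in I$, and that $r_\beta^Qg^Q\in I$ if $m=1$. Under either hypothesis, every $r_\beta$ lies in $\m$. The image therefore has length at least $Q^{n-1}=Q^{d-1}[k:k^Q]$, while the target has length $[k:k^Q]\,\ell(R/(I:f^N))$.
\end{proof}

The discrete slopes of $s$ are the numbers
\[ b_q(N):=\ell\Big(\frac R{(I_q:f^N)+(f)}\Big)=\ell\Big(\frac R{I_q:f^N}\Big)-\ell\Big(\frac R{I_q:f^{N+1}}\Big). \]
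They are nonincreasing in $N$, and $s(t_1)-s(t_2)=\lim_q q^{-d}\sum_{t_1q\leq N<t_2q}b_q(N)$. Comparing with the difference quotients on both sides of $t$, we obtain
\begin{equation}\label{eq.slope}
-s'(t)=\lim_{q\to\infty}\frac{b_q(\up{tq})}{q^{d-1}}\quad\text{whenever $s$ is differentiable at $t>0$.}
\end{equation}

\begin{lemma}\label{lem.torsion}
If $g\in R$ lies in no $\fq_i$, then there is a constant $C$ such that, for all $q$ and $j\geq1$, every subquotient of $V=R/(\m^{[q]},f)$ killed by $g^j$ has length at most $Cjq^{d-2}$.
\end{lemma}

\begin{proof}
If $V'/V''$ is such a subquotient, then
\[ \ell(V'/V'')\leq\ell(V'/g^jV')=\ell(0:_{V'}g^j)\leq\ell(0:_Vg^j)=\ell(V/g^jV)\leq j\,\ell(V/gV). \]
The ring $R/(f,g)$ is zero or has dimension $d-2$, so $\ell(V/gV)=O(q^{d-2})$.
\end{proof}

By prime avoidance, some $g\in(g_1,\dots,g_\nu)$ lies in no $\fq_i$, and $g^Q\in(g_1^Q,\dots,g_\nu^Q)$. Apply Lemma~\ref{lem.key}(a) to $I_{qQ}$, and then Lemma~\ref{lem.torsion} with $j=Q$. We obtain a constant $C$, depending only on $R$ and $f$, such that
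\begin{equation}\label{eq.main}
0\leq\frac{b_{qQ}(N)-b_{qQ}(N')}{(qQ)^{d-1}}\leq\frac Cq
\end{equation}
whenever, for each $i$, some integer $a_i$ satisfies $a_iQ\leq m_iN\leq m_iN'\leq(a_i+1)Q-m_i$.

\subsection{Differentiability}
Since $s$ is convex, its distributional second derivative is a positive measure $\mu$ on $(0,\infty)$. The mass $\mu(\{t\})$ is the jump of the derivative at $t$.

\begin{theorem}\label{thm.measure}
In the context of Setup~\ref{setup.f}, there is a constant $C$ such that $\mu(U)\leq C/q$ for every $q$ and every open interval $U\subseteq(0,\infty)$ disjoint from $\Sigma_q$. Consequently:
\begin{enumerate}
\item $\mu(\{t\})\leq C/q$ if $t\notin\Sigma_q$, and $s$ is differentiable at every $t\notin\Sigma$.
\item The restriction of $\mu$ to the complement of $\Sigma$ has a bounded density.
\item If $c\notin\Sigma$, then the left derivative of $s$ at $c$ is zero.
\end{enumerate}
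\end{theorem}

\begin{proof}
Let $t_1<t_2$ be points of $U$ at which $s$ is differentiable. For each $i$, the interval $U$ lies between two consecutive points $a_i/(m_iq)$ and $(a_i+1)/(m_iq)$. Hence \eqref{eq.main} applies to $N=\up{t_1qQ}$ and $N'=\up{t_2qQ}$ for $Q\gg0$. By \eqref{eq.slope}, $s'(t_2)-s'(t_1)\leq C/q$. Letting $t_1$ and $t_2$ approach the ends of $U$ gives $\mu(U)\leq C/q$, and (1) follows.

If $U$ is any open interval of length $L$, then $U\setminus\Sigma_q$ has at most $1+\sum_i(m_iqL+1)$ components. Letting $q\to\infty$ gives $\mu(U\setminus\Sigma)\leq CL\sum_im_i$, which proves (2). Finally, (3) follows from (1), as $s$ vanishes on $[c,\infty)$.
\end{proof}

\begin{remark}\label{rem.h}
Lemmas~\ref{lem.key} and~\ref{lem.torsion} hold in every $F$-finite normal local domain. For such a ring and an $\m$-primary ideal $J$, we may replace $I_q$ by $J^{[q]}$ above. Thus (1) and (2) also hold for the negative of the $h$-function $t\mapsto\lim_q q^{-d}\ell(R/(J^{[q]},f^{\up{tq}}))$ of \cite{MM25}.
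\end{remark}

\begin{theorem}\label{thm.derivative}
In the context of Setup~\ref{setup.f}, the left derivative of $s$ at $c$ is zero if and only if $\hgt P(R,f)\geq2$.
\end{theorem}

\begin{proof}
Write $P=P(R,f)$. By convexity, the left derivative at $c$ is the limit of $s'(t)$ as $t\to c^-$ through points of differentiability.

Suppose that $\hgt P\geq2$, and choose $g\in P$ lying in no $\fq_i$. Fix $\delta>0$. For all $t<c$ close enough to $c$, we have $g^{\up{\delta q}}\in(I_q:f^{\up{tq}})$ for $q\gg0$. Lemma~\ref{lem.torsion} gives $b_q(\up{tq})\leq C\up{\delta q}q^{d-2}$, with $C$ independent of $\delta$. So $|s'(t)|\leq C\delta$ by \eqref{eq.slope}, and the left derivative is zero.

Suppose instead that $\hgt P=1$. Since $f\in P$, we have $P\subseteq\fq_i$ for some $i$, and so $g_i\notin P$. The condition in Definition~\ref{def.P} then fails for $g_i$ and some $\delta=1/q$. Given $Q$, put $N=\up{cqQ}-1$. Taking $t=N/(qQ)<c$ and using \eqref{eq.I}, we see that $g_i^Qf^N\notin I_{qQ}$. Also $f^{N+1}\in I_{qQ}$ by Lemma~\ref{lem.compare}. Hence Lemma~\ref{lem.key}(b) gives
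\[ b_{qQ}(N)=\ell\big(R/(I_{qQ}:f^N)\big)\geq Q^{d-1}. \]
As $b_{qQ}$ is nonincreasing, \eqref{eq.slope} shows that $-s'(t)\geq q^{1-d}$ at every point of differentiability $t<c$.
\end{proof}

When $R$ is regular, each possible corner can be tested by a single containment. Let $f$ be square-free, and let $\tau$ be the preimage in $R$ of the (big) test ideal of $R/(f)$. It is the smallest ideal that contains $f$, lies in no $\fq_i$, and satisfies $f^{Q-1}\tau\subseteq\tau^{[Q]}$ for all $Q$ \cite{Vas98,Sch10}. Write $J^{[1/Q]}$ for the smallest ideal whose $Q$-th Frobenius power contains $J$. If $g$ lies in no $\fq_i$, then
\begin{equation}\label{eq.tau}
\tau\subseteq(f)+\sum_{Q\geq1}(gf^{Q-1})^{[1/Q]},
\end{equation}
because the right side has the three properties just listed.

\begin{theorem}\label{thm.corners}
Suppose that $R$ is regular and $f$ is square-free, and let $a\geq1$ be an integer. Then $s$ is differentiable at $a/q$ if and only if $\tau\cdot(\m^{[q]}:f^a)\subseteq(\m^{[q]}:f^{a-1})+(f)$.
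\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eq.jump}
\mu(\{a/q\})=\lim_{Q\to\infty}\frac{b_{qQ}(aQ-1)-b_{qQ}(aQ)}{(qQ)^{d-1}}.
\end{equation}
Fix $q'\geq q$, and points of differentiability $t_1<a/q<t_2$ at distance less than $1/q'$ from $a/q$. For $Q\gg0$, write $qQ=q'Q'$. Then \eqref{eq.main}, with $q',Q'$ in place of $q,Q$, applies to the pair $(\up{t_1qQ},\,aQ-1)$ and to the pair $(aQ,\,\up{t_2qQ})$. By \eqref{eq.slope}, the upper and lower limits of the sequence in \eqref{eq.jump} are within $2C/q'$ of $s'(t_2)-s'(t_1)$. Letting $q'\to\infty$ proves \eqref{eq.jump}.

Set $K=(\m^{[q]}:f^a)$ and $L=(\m^{[q]}:f^{a-1})+(f)$. Flatness of Frobenius gives
\[ (\m^{[qQ]}:f^{aQ})=K^{[Q]}\qquad\text{and}\qquad(\m^{[qQ]}:f^{aQ-1})+(f)=(L^{[Q]}:f^{Q-1}). \]
So the numerator in \eqref{eq.jump} is the length of $V_Q=(K^{[Q]}+(f))/(L^{[Q]}:f^{Q-1})$.

If $\tau K\subseteq L$, then $f^{Q-1}\tau K^{[Q]}\subseteq L^{[Q]}$, so $\tau$ kills $V_Q$. By Lemma~\ref{lem.torsion}, $\ell(V_Q)=O(Q^{d-2})$, and the limit is zero.

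Otherwise, choose $z\in K$ with $\tau\not\subseteq H:=(L:z)$. Note that $f\in H$. Applying \eqref{eq.tau} with $g\in(g_1,\dots,g_\nu)$, we find $i$ and $Q_1$ such that $g_i\notin H_1:=(H^{[Q_1]}:f^{Q_1-1})$. The annihilator of $z^{Q_1Q}\in V_{Q_1Q}$ is $(H_1^{[Q]}:f^{Q-1})$, and $g_i^Q\notin H_1^{[Q]}$. By Lemma~\ref{lem.key}(b), $\ell(V_{Q_1Q})\geq Q^{d-1}$ for all $Q$, and the limit is positive.
\end{proof}

If $c=a/q$, then $f^a\in\m^{[q]}$, and the containment reads $f^{a-1}\tau\subseteq\m^{[q]}$. This completes the proof of Theorem A.

\section{The order of vanishing at the $F$-pure threshold}

\subsection{A growth estimate}
The next lemma replaces the positivity of the $F$-splitting ratio. The map $\kappa$ in it need not be surjective. Radical ideals like the ideal $K$ in the proof appear, in dual form, in \cite{Sha07}. The use of Chevalley's lemma follows the positivity arguments of \cite{AL03,BST12,PT18}.

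\begin{lemma}\label{lem.growth}
Let $T$ be a finitely generated $\mathbb N$-graded $R$-algebra with $T_0=R$, and let $\M=\m+T_{>0}$. Fix $q>1$, a $q^{-1}$-linear map $\kappa\colon T\to T$, and an $\M$-primary ideal $J_0$. Suppose that the ideals
\[ J_n=\{x\in T:\kappa^n(xT)\subseteq J_0\},\qquad n\geq0, \]
are proper and homogeneous. Then there is $j_0$ such that, for all $n$, the ideal
\[ K_n=\{x\in T:x^{q^j}\in J_{n+j}\} \]
is independent of $j\geq j_0$. If $P=R\cap\bigcap_nK_n$ and $r=\dim R/P$, then $\ell(R/(J_n\cap R))/q^{nr}$ is bounded above and below by positive constants.
\end{lemma}

\begin{proof}
The descending chain of ideals $\kappa^j(T)$ stabilizes, by \cite[Lemma 13.1]{Gab04} or \cite[Proposition 2.14]{BB11}. Say that $\kappa^j(T)=\sigma$ for $j\geq j_0$. For such $j$ we have $\kappa^{n+j}(x^{q^j}T)=\kappa^n(x\sigma)$, so $K_n=(J_n:\sigma)$. Each $K_n$ is proper and homogeneous, and $J_0^{[q^n]}\subseteq J_n\subseteq K_n$. Since $\kappa(\sigma)=\sigma$, we have $x\in K_n$ if and only if $x^q\in K_{n+1}$. Therefore the $K_n$ decrease, and $K=\bigcap_nK_n$ is radical.

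For $n\geq j_0$, the ideal $J_n\cap R$ contains $P^{[q^{j_0}]}+(J_0\cap R)^{[q^n]}$. This gives the upper bound. The lower bound is clear if $r=0$, so assume that $r>0$. Choose a minimal prime $\fp$ of $K$ with $\dim R/(\fp\cap R)=r$. It is homogeneous and different from $\M$, so it does not contain $J_0$.

\begin{claim}
There is $b\in T\setminus\fp$ such that $bK_{n+1}\subseteq K_n^{[q]}+K$ for all $n$.
\end{claim}

\begin{proof}[Proof of claim]
Put $B=T/K$, $W=\sigma\cap\bigcap_nJ_n$, $V=\sigma/W$ and $V_n=(\sigma\cap J_n)/W$. Then $V$ is a finitely generated $B$-module, $(V_n:_BV)=K_nB$, and $B_\fp$ is a field. Since $\kappa(J_{n+1})\subseteq J_n$, the map $\kappa$ acts on $V$, and $\kappa(V_{n+1})\subseteq V_n$. Consider the $F^q_*B$-linear map
\[ \theta\colon F^q_*V\to\Hom_B(F^q_*B,V),\qquad\theta(z)(x)=\kappa(xz). \]
If $z\in\sigma$ represents an element of its kernel, then $z\in J_n$ for all $n\geq1$, so $J_0z\subseteq W$. Thus $\theta_\fp$ is injective. Its source and target have the same finite dimension over $B_\fp$, so it is bijective. Hence some $b_1\notin\fp$, acting through $F^q_*B$, kills the cokernel of $\theta$.

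Consequently, for each $q^{-1}$-linear $\phi\colon B\to B$ and each $z\in V$, there is $z'\in V$ such that $\phi(b_1x)z=\kappa(xz')$ for all $x\in B$. If $x\in K_{n+1}B$, then the right side lies in $V_n$. As $z$ is arbitrary, $\phi(b_1K_{n+1}B)\subseteq K_nB$.

Finally, $F^q_*B$ is free at $\fp$. So there are $b_2\notin\fp$, finitely many $q^{-1}$-linear maps $\phi_i\colon B\to B$, and $y_i\in B$, with $b_2^qx=\sum_i\phi_i(x)^qy_i$ for all $x\in B$. Take $b=b_1b_2^q$.
\end{proof}

Let $A=T/\fp$. Since $K$ is radical, some $b_3\notin\fp$ satisfies $b_3\fp\subseteq K$. Then $b_3\bigcap_n(K_n+\fp)\subseteq K\subseteq\fp$, so $\bigcap_nK_nA=0$.

We now pass to the graded ring $A'=A\otimes_R\widehat R$. Put $\n=\M A'$ and $L=\bigcap_nK_nA'$. The ideal $L$ is homogeneous, and $L\cap A=0$ by faithful flatness. Given $i$, all but finitely many graded pieces of $A'$ lie in $\n^i$. Chevalley's lemma, applied to the remaining pieces, shows that
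\begin{equation}\label{eq.chev}
K_nA'\subseteq L+\n^i\quad\text{for }n\gg0.
\end{equation}
By the claim, $bL\subseteq\bigcap_i(L^{[q]}+\n^i)=L^{[q]}$, where the equality is Krull's intersection theorem in each degree. So $LA'_b$ equals its own square. It is a proper ideal, since $L\cap A=0$. By Nakayama's lemma, it vanishes after localizing at any prime containing it. Hence $L$ lies in a minimal prime $\fr$ of $A'$ with $b\notin\fr$.

The quotient $A''=A'/\fr$ is a graded domain, and we check that $\dim A''_0=r$. By flatness, $\fr\cap A=0$. The map $\widehat{A_0}\to A'$ becomes flat after inverting the nonzero elements of $A_0$, so $\fr$ contracts to a minimal prime of $\widehat{A_0}$. The ring $\widehat{A_0}$ is equidimensional of dimension $r$, because $A_0$ is an excellent local domain of that dimension.

By the Artin--Rees lemma, there is an integer $C\geq0$ with $(\n^iA'':b)\subseteq\n^{i-C}A''$ for all $i\geq C$. By \eqref{eq.chev}, $K_{n_0}A''\subseteq\n^{C+1}A''$ for some $n_0$. The claim and induction on $j$ now give
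\[ K_{n_0+j}A''\subseteq\n^{C+q^j}A''\quad\text{for all }j\geq0. \]
In degree zero, this shows that $R/(J_{n_0+j}\cap R)$ surjects onto $A''_0/\m^{q^j}A''_0$. The length of the latter is at least a positive constant times $q^{jr}$.
\end{proof}

\subsection{The exact order}

\begin{setup}\label{setup.S}
In the context of Setup~\ref{setup}, assume that the anticanonical algebra $S=\bigoplus_{i\geq0}R(-iK_R)$ is finitely generated. Let $T=S[y_1,\dots,y_\nu]$ be a polynomial ring over $S$, with $\deg y_i=1$, and let $\M=\m+T_{>0}$. Let $I_q(T)$ be the ideal of elements sent into $\M$ by every $q^{-1}$-linear map $T\to T$.
\end{setup}

Passing to $S$ is a technique of \cite{Wat94,CEMS18}, and we use two known facts. First, under this hypothesis the $F$-jumping numbers of $\fa$ are rational \cite{ST14,CEMS18}, so $c\in\QQ$. Second, $S$ is normal with trivial canonical class \cite[Theorem 4.5]{GHNV90}, and so the same is true of $T$. By duality for Frobenius, there is then a $p^{-1}$-linear map $\Phi\colon T\to T$ such that every $p^{-e}$-linear map $T\to T$ has the form $x\mapsto\Phi^e(zx)$ for some $z\in T$.

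\begin{lemma}\label{lem.cover}
The ideal $I_q(T)$ is homogeneous and $\M$-primary. If $x=\sum r_\beta\mathbf y^\beta$, with all $r_\beta\in R$ and all $\beta_i<q$, then $x\in I_q(T)$ if and only if every $r_\beta$ lies in $I_q$.
\end{lemma}

\begin{proof}
The ideal is homogeneous because every $q^{-1}$-linear map on $T$ is a finite sum of homogeneous ones, and it contains $\M^{[q]}$. If $\psi$ is a $q^{-1}$-linear map on $T$, then the degree zero part of $\psi(r\mathbf y^\beta)$ is a $q^{-1}$-linear function of $r\in R$. This proves the ``if'' direction.

Conversely, suppose that $\phi(r_\beta)=1$ for some $\beta$ and some $q^{-1}$-linear $\phi\colon R\to R$. The extension of $\phi$ to the fraction field sends $R(qD)$ into $R(D)$ for every divisor $D$, as one checks at height one primes. So $\phi$ extends to $S$, mapping $S_{qi}$ to $S_i$ and killing the other graded pieces. Extend it to $T$ by $z\mathbf y^{\beta+q\gamma}\mapsto\phi(z)\mathbf y^\gamma$ for $z\in S$, killing the terms with other exponents. This map sends $x$ to $1$. In particular, $1\notin I_q(T)$.
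\end{proof}

The variables $y_i$ allow us to replace $\fa$ by a generic linear combination, as is done for Frobenius powers in \cite{HTW20}.

\begin{theorem}\label{thm.order}
In the context of Setup~\ref{setup.S}, let $h=\hgt P(R,\fa)$. There are constants $C_1,C_2>0$ such that $C_1\eps^h\leq s(c-\eps)\leq C_2\eps^h$ for all $0\leq\eps\leq c$.
\end{theorem}

\begin{proof}
Choose $q_0$ such that $\lambda=cq_0$ is greater than $l$ and has denominator prime to $p$. Then choose $q=p^e>1$ such that $A=\lambda(q-1)$ is an integer. Set
\[ \delta_n=\frac{q^n-1}{q-1},\qquad q_n=q_0q^n,\qquad N_n=A\delta_n=cq_n-\lambda. \]
Let $u_1,\dots,u_\nu$ generate $\fa^A$, and put $G=\sum_iu_iy_i\in T$. We apply Lemma~\ref{lem.growth} with $\kappa(x)=\Phi^e(Gx)$ and $J_0=I_{q_0}(T)$. Since $\kappa^n(x)=\Phi^{ne}(G^{\delta_n}x)$, the defining property of $\Phi$ gives
\[ J_n=(I_{q_n}(T):G^{\delta_n}), \]
which is homogeneous. Now
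\[ G^{\delta_n}=\sum_{i_0,\dots,i_{n-1}}u_{i_0}u_{i_1}^q\cdots u_{i_{n-1}}^{q^{n-1}}\;y_{i_0}y_{i_1}^q\cdots y_{i_{n-1}}^{q^{n-1}}. \]
The monomials in $\mathbf y$ appearing here are distinct, and their exponents are less than $q^n$. Their coefficients generate $\prod_{j<n}(\fa^A)^{[q^j]}$, which equals $\fa^{N_n}$ by \eqref{eq.pigeon} and induction. By Lemma~\ref{lem.cover},
\[ J_n\cap R=(I_{q_n}:\fa^{N_n}). \]
As $N_n+l<cq_n$, this ideal is proper by Lemma~\ref{lem.compare}. So Lemma~\ref{lem.growth} applies.

We next show that its ideal $P$ equals $P(R,\fa)$. Let $g\in P$ and $j=j_0$. For each $n$ we have $g^{q^j}\fa^{N_{n+j}}\subseteq I_{q_{n+j}}$. By \eqref{eq.I} and \eqref{eq.pigeon},
\[ g^{q^jQ}\,\fa^{(N_{n+j}+l)Q}\subseteq I_{q_{n+j}Q}\quad\text{for all }Q. \]
This is the condition of Definition~\ref{def.P} for $\delta=1/q_n$ and $t=(N_{n+j}+l)/q_{n+j}<c$. As $n$ is arbitrary, $g\in P(R,\fa)$. Conversely, let $g\in P(R,\fa)$, fix $n$, and take $\delta=1/q_n$. Since $N_{n+j}/q_{n+j}\to c$, we get $g^{q^j}\fa^{N_{n+j}}\subseteq I_{q_{n+j}}$ for $j\gg0$. Thus $g\in K_n$.

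Therefore $\ell(R/(I_{q_n}:\fa^{N_n}))$ lies between two positive multiples of $q^{n(d-h)}$. Lemma~\ref{lem.compare} now provides $C',C''>0$ such that
\[ s\big(c-cq^{-n}\big)\geq C'q^{-nh}\qquad\text{and}\qquad s\big(c-(c-l/q_0)q^{-n}\big)\leq C''q^{-nh} \]
for all $n\geq0$. Since $c-l/q_0>0$ and $s$ is bounded and monotone, the theorem follows.
\end{proof}

\subsection{The leading term}
For the rest of the section, $R$ is regular, $\fa=(f)$, and $c=a/(q-1)$ for an integer $a$. Put $\delta_n=(q^n-1)/(q-1)$ and $J_n=(\m^{[q^n]}:f^{a\delta_n})$. We recall the following facts from \cite[Section 4]{BST12} and \cite[Sections 2 and 3]{CHSW}. The pair $(R,f^c)$ is sharply $F$-pure, so each $J_n$ is proper. The ideal $P=\bigcap_nJ_n$ is prime, and is called the splitting prime. If $r=\dim R/P$, then the $F$-splitting ratio $\rho=\lim_n\ell(R/J_n)/q^{nr}$ exists and is positive.

Here $P=P(R,f)$. Indeed, if $g\in J_n$, then the condition of Definition~\ref{def.P} holds with $\delta=q^{-n}$ and $t=c-cq^{-n}$. If $g\notin J_n$, then flatness of Frobenius and $f^{a\delta_j}\notin\m^{[q^j]}$ give $g^{q^j}\notin J_{n+j}$ for all $j$. So the condition fails for $\delta=q^{-n}$.

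\begin{theorem}\label{thm.leading}
Let $h=\hgt P$ and $s_P(t)=s(R_P,f^t)$. The function $\Psi(\eps)=s_P(c-\eps)/\eps^h$ is continuous and positive on $(0,c]$, it satisfies $\Psi(\eps/q)=\Psi(\eps)$, and
\[ s(c-\eps)=\big(\rho\,\Psi(\eps)+o(1)\big)\,\eps^h\qquad\text{as }\eps\to0^+. \]
The limit of $s(c-\eps)/\eps^h$ exists if and only if $s_P(t)=(1-t/c)^h$ on $[0,c]$. If it exists, then $1/c$ is an integer.
\end{theorem}

\begin{proof}
In a regular ring, $s(j/Q)=Q^{-d}\ell(R/(\m^{[Q]}:f^j))$ \cite[Proposition 4.1]{BST13}. Fix $u=j/Q\in[0,c)$ and put $\eps=c-u$. Then $c-\eps/q^n=(a\delta_n+u)/q^n$, so
\[ (q^nQ)^d\,s(c-\eps/q^n)=\ell\big(R/(J_n^{[Q]}:f^j)\big)=Q^d\ell(R/J_n)-\ell\big(R/(J_n^{[Q]},f^j)\big). \]
The last length equals $\ell(V/J_nV)/[k:k^Q]$, where $V=F^Q_*(R/(P^{[Q]},f^j))$. If $k(P)$ is the fraction field of $R/P$, then $V$ is a finitely generated $R/P$-module of rank
\[ [k(P):k(P)^Q]\cdot\ell\big(R_P/(P^{[Q]},f^j)\big)=[k:k^Q]\,Q^r\cdot Q^h\big(1-s_P(u)\big). \]
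There are maps in both directions between $V$ and a free $R/P$-module of this rank, with torsion cokernels. Since $J_n\supseteq P+\m^{[q^n]}$, it follows that
\[ \ell(V/J_nV)=\operatorname{rank}(V)\,\ell(R/J_n)+O(q^{n(r-1)}). \]
Combining these formulas gives
\begin{equation}\label{eq.limit}
\lim_{n\to\infty}q^{nh}\,s(c-\eps/q^n)=\rho\,s_P(c-\eps).
\end{equation}
We have proved this on a dense subset of $(0,c]$ containing $c$. The functions on the left are monotone in $\eps$, and the right side is continuous. So \eqref{eq.limit} holds on all of $(0,c]$, uniformly on $[c/q,c]$.

Replacing $\eps$ by $\eps/q$ in \eqref{eq.limit} gives $s_P(c-\eps/q)=q^{-h}s_P(c-\eps)$. In particular $s_P(c-c/q^n)=q^{-nh}$, so $s_P>0$ on $[0,c)$. This proves the assertions about $\Psi$, and uniform convergence gives the asymptotic formula.

The limit exists if and only if $\Psi$ is constant, and then $\Psi=\Psi(c)=c^{-h}$. In that case $(Q-1/c)^h=Q^hs_P(1/Q)$ is a length, and hence an integer, for $Q\geq1/c$. Since $1/c$ is rational, it is an integer.
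\end{proof}

\begin{remark}[Higher derivatives]
In \cite{CHSW}, the limit of $s(t)/(t-c)^n$ as $t\to c^-$ is proposed as an approximate $n$-th left derivative. In the setting of Theorem~\ref{thm.order}, it is zero for $n<h$ and infinite for $n>h$. In the setting of Theorem~\ref{thm.leading}, it fails to exist for $n=h$ whenever $1/c\notin\ZZ$. By Taylor's theorem, $s$ then has no $h$-th left derivative at $c$. For the cusp with $p\equiv1\bmod6$, we have $c=5/6$, and $h=2$ by Theorem A.
\end{remark}

We end with two problems that our methods do not settle.

\begin{question}
Does Theorem~\ref{thm.order} hold without assuming that the anticanonical algebra is finitely generated? By Theorem~\ref{thm.derivative} and convexity, it does when $\fa$ is principal and $h=1$.
\end{question}

\begin{question}
If $p$ divides the denominator of $c$, or if $\fa$ is not principal, is $s(c-\eps)/\eps^h$ still asymptotic to a periodic function of $\log\eps$?
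\end{question}

\appendix
\section{An example in every characteristic}

The appendix to \cite{CHSW}, by De Stefani, Jeffries, Kadyrsizova, Walker and Whelan, studies the curves $x^2y^2+x^N+y^N$ in characteristic two, which satisfy condition (ii). The following variant satisfies neither (i) nor (ii). Let $n=p+1$, let $R$ be the localization of $\mathbb F_p[x_1,\dots,x_n]$ at the origin, and set
\[ f=(x_1\cdots x_n)^p+x_1^{p^2+1}+\cdots+x_n^{p^2+1}. \]
Since $np>p^2+1$, the projectivized tangent cone of $f$ is a smooth Fermat hypersurface. So $f$ is square-free, blowing up the origin gives a log resolution, and
\[ \lct(f)=\frac{p+1}{p^2+1}>\frac1p. \]

On the other hand, $f\equiv(x_1\cdots x_n)^p\bmod\m^{[p^2]}$, so $(\m^{[p^2]}:f^{p-1})=\m^{[p]}$. By flatness of Frobenius and induction, $(\m^{[pq]}:f^{q-1})=\m^{[p]}$ for all $q$. Since $f\in\m^{[p]}$, we conclude that
\[ \fpt(f)=\frac1p\qquad\text{and}\qquad s\Big(\frac1p-\frac1{pq}\Big)=q^{-n}. \]
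Thus $s$ vanishes to order $n\geq3$ at the threshold, and its left derivative there is zero. Yet $\fpt(f)\neq\lct(f)$, the denominator of $\fpt(f)$ is $p$, and the test ideal
\[ \tau(R,f^{1/p})=(f)^{[1/p]}=(x_1\cdots x_n,\,x_1^p,\dots,x_n^p) \]
is not radical.

\end{document}
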